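\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newenvironment{pf}{\par{\it Proof:~}}{\qquad$\Box$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ahat}{\widehat{A}}

\title{A linear-time right inverse of the discrete divergence and preconditioners for almost incompressible elasticity and Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exact right inverse of the discrete divergence is constructed which is uniformly bounded from $L^2$ to $H^1_0$ and is applied in $O(N)$ operations on a mesh with $N$ elements. The mesh can be any shape regular simplicial mesh of a polyhedral John domain, with any grading and without a hierarchy. The mixed element only has to be locally stable, and its pressure may be continuous. With this operator, any preconditioner for the Laplacian is turned into a positive definite preconditioner for almost incompressible elasticity and for the augmented Lagrangian form of the Stokes equations. The extra work is $O(N)$ per step. The condition number grows by at most a constant factor, independent of the mesh and of the size and the spatial variation of the first Lam\'e parameter. No elliptic regularity and no inner iterations are needed. In the incompressible limit, a conjugate gradient method is obtained which has the same convergence rate and conserves mass exactly at every step.
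\end{abstract}

{\bf Keywords}
almost incompressible elasticity, Stokes equations, augmented Lagrangian, Bogovski\u{\i} operator, Taylor--Hood element, preconditioning

{\bf AMS}
65F08, 65F10, 65N30, 65N55

\section{Introduction}

When the pressure is eliminated from a mixed discretization of almost incompressible elasticity, a positive definite matrix $A+B^T\Lambda B$ remains. Here $A$ is elliptic, $B$ is the discrete divergence, and $\Lambda$ has the size of the Lam\'e parameter $\lambda$. Matrices of this form are also the velocity blocks in augmented Lagrangian methods for incompressible flow \cite{BO,FMW}. Standard preconditioners deteriorate as $\lambda$ grows. Robust multigrid methods were developed by Sch\"oberl \cite{Sch} and later in, e.g., \cite{FMSW,HKXZ,LWC,LWXZ}, and robust overlapping Schwarz methods by Dohrmann and Widlund \cite{DW}. They are based on local decompositions of the kernel of $B$. To our knowledge, uniform bounds at linear cost have been proved only for discontinuous pressures, on hierarchies of meshes, and for constant $\lambda$. For variable $\lambda$, several kernels must be decomposed at once; Bhattacharjee \cite{Bha} gives the exact condition on a fixed mesh.

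For problems in $H(\mathrm{curl})$ and $H(\mathrm{div})$, Hiptmair and Xu \cite{HX} removed the need for a mesh hierarchy by a reduction to scalar Poisson problems. The closest result for $A+B^T\Lambda B$ is due to Adler, Hu, Li, and Zikatanov \cite{AHLZ}. Their preconditioner is uniform in a constant $\lambda$ for every stable element, but each application contains an exact Stokes solve. They point to auxiliary space preconditioners for general stable elements as a further goal. Block preconditioners for the indefinite mixed system are robust and need only Poisson solves \cite{MW}, but their iterates violate the divergence constraint. If they replace the exact Stokes solve, the inner tolerance has to decrease as $\lambda$ grows, and a factor $\log\lambda$ enters the work estimate.

The missing tool is a right inverse of $B$ which is at the same time exact, uniformly bounded in $H^1$, and cheap. A Stokes solve has the first two properties, and a fixed number of Stokes iterations has the last two. Explicit exact inverses are known for finite element de Rham complexes, from spanning trees \cite{Boon} and from cone constructions \cite{GHLP}. They do not come with the $H^1$ bound needed here.

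In this paper, we construct a right inverse with all three properties, on any shape regular simplicial mesh of a polyhedral John domain and for any locally stable element, including the Taylor--Hood element. It reduces the preconditioning of $A+B^T\Lambda B$ to that of the Laplacian, with linear extra work and a constant loss in the condition number. The parameter $\lambda$ may vary arbitrarily from element to element. The paper is theoretical and contains no numerical experiments.

Several ingredients are known. The continuous divergence was inverted by Bogovski\u{\i} \cite{Bog}, and on John domains by Acosta, Dur\'an, and Muschietti \cite{ADM}. Transport of mass along chains or trees of Whitney cubes is used by Diening, R\r{u}\v{z}i\v{c}ka, and Schumacher \cite{DRS} and by L\'opez-Garc\'ia \cite{LG}. Auxiliary dyadic trees for unstructured meshes appear in \cite{GWX}, and our upward and downward sweeps are those of the fast multipole method \cite{GR}. Tu and Li \cite{TL} split a velocity into a componentwise elliptic part and a global divergence correction in their analysis of a FETI-DP method, where the correction is a Stokes solution used only in the proof. Our preconditioners compute a splitting of this kind. The new step is to continue the Whitney tree down into the elements, with transport fields whose cancellation prevents any loss in the number of levels.

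Section \ref{s:fem} states the discrete problems and the assumptions. The tree is built in Section \ref{s:tree}, and the right inverse and its implementation are described in Section \ref{s:R}. Section \ref{s:prelim} contains the estimates for the transport fields. The preconditioners are defined in Section \ref{s:prec}, and the main theorems are proved in Section \ref{s:bounds}.

\section{Finite element discretization}
\label{s:fem}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain which is the interior of the union of a conforming mesh of $N\ge2$ closed simplices. We assume that $\Omega$ is a John domain with center $x_0$ and constant $C_J$. That is, every $x\in\Omega$ is joined to $x_0$ by a curve $\gamma$ in $\Omega$, parametrized by arc length with $\gamma(0)=x$, such that
\begin{equation}\label{john}
t\le C_J\dist(\gamma(t),\partial\Omega)\quad\mbox{for all } t .
\end{equation}
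Every bounded Lipschitz domain has this property.

The ratio of the diameter $h_T$ of an element $T$ to its inradius is assumed to be at most $\sigma$. For a vertex $a$, let $\zeta_a$ be the piecewise linear hat function and $\omega_a$ its support. We assume that the elements of each $\omega_a$ are connected through common faces, which is automatic if $\Omega$ is Lipschitz. Each $\omega_a$ then has a bounded number of elements, with comparable diameters. The mesh need not be quasi-uniform.

The velocity space $V\subset H^1_0(\Omega)^d$ consists of piecewise polynomials of degree at most $k$, and contains all continuous piecewise linear fields which vanish on $\partial\Omega$. Each of its basis functions is supported in a vertex patch, and those which do not vanish on a given element are linearly independent there. The pressure space $Q$ consists of all continuous, or of all discontinuous, piecewise polynomials of a fixed degree at most $k$. It has the Lagrange basis $q_1,\dots,q_{n_Q}$. Finite element functions are identified with their coefficient vectors, $\langle\cdot,\cdot\rangle$ is the Euclidean product, and $\|x\|_S^2=\langle Sx,x\rangle$. We put
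\[
(Bv)_i=\int_\Omega q_i\,\dv v,\qquad
Z=\operatorname{diag}\big(\|q_i\|_{L^2}^2\big),\qquad
Y=\{g\in\R^{n_Q}:\ \one^Tg=0\},
\]
where $\one$ is the vector of ones. Since $\sum_iq_i=1$, the range of $B$ lies in $Y$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Bbound}
\|Bv\|_{Z^{-1}}\le C|v|_{H^1}.
\end{equation}

Let $A$ be a symmetric matrix with
\begin{equation}\label{Abound}
|v|_{H^1}^2\le\langle Av,v\rangle\le C_A|v|_{H^1}^2,\qquad v\in V.
\end{equation}
Examples are the vector Laplacian and the matrix of $2\int_\Omega\mu\,\varepsilon(u):\varepsilon(v)$ with $1\le\mu\le C_A/2$. We consider the positive definite system
\begin{equation}\label{elast}
A_\Lambda u=b,\qquad A_\Lambda=A+B^T\Lambda B,
\end{equation}
and the Stokes system
\begin{equation}\label{stokes}
Au+B^Tp=b,\qquad Bu=g,\qquad g\in Y.
\end{equation}
The symmetric matrix $\Lambda$ is assumed to satisfy
\begin{equation}\label{Lambda}
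C_\Lambda^{-1}\Lambda_0\le\Lambda\le C_\Lambda\Lambda_0
\end{equation}
for a diagonal matrix $\Lambda_0$, whose entries are arbitrary nonnegative numbers. In augmented Lagrangian methods, $\Lambda$ is a multiple of $Z^{-1}$. In elasticity, $\Lambda$ is the inverse of the matrix $\big(\int_\Omega\lambda^{-1}q_iq_j\big)$ or of its diagonal. If $\lambda>0$ is constant on each element, then \eqref{Lambda} holds with $C_\Lambda$ independent of $\lambda$, because each element mass matrix is spectrally equivalent to its diagonal.

The mixed element is required to be locally stable in the following sense.

\begin{assumption}\label{a:local}
There is a constant $n_0$ such that each $\omega_a$ lies in a connected union $\omega_a^*$ of at most $n_0$ elements with this property. For every $r\in L^2(\omega_a)$ with zero integral, there is a $w\in V$, supported in $\omega_a^*$, with
\begin{equation}\label{local}
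(Bw)_i=\int_{\omega_a}rq_i\quad\mbox{for all } i,\qquad |w|_{H^1}\le n_0\|r\|_{L^2}.
\end{equation}
\end{assumption}

Throughout, $c$ and $C$ are positive constants which depend only on $d$, $k$, $\sigma$, $n_0$, $C_J$, $C_A$, and $C_\Lambda$.

Assumption \ref{a:local} holds whenever there is a local Fortin operator. By this we mean a uniformly $H^1$-bounded map $\Pi:H^1_0(\Omega)^d\to V$ with $B\Pi v=Bv$ which enlarges supports by a bounded number of element layers. To see this, solve $\dv v=r$ with $v$ supported in $\omega_a$ and $|v|_{H^1}\le C\|r\|_{L^2}$, using face bubbles for the element averages of $r$ and \cite{Bog} on each simplex for the rest. Then take $w=\Pi v$. This covers the MINI, Bernardi--Raugel, and $P_d$--$P_0$ elements \cite{BBF}, the higher order Taylor--Hood elements treated in \cite{GS}, and the Scott--Vogelius elements of degree at least $d$ on barycentric refinements \cite{GN}. For the lowest order Taylor--Hood element, a direct proof uses the tangential edge bubbles of \cite{DST,MSW}.

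\begin{lemma}\label{l:TH}
If every element has a vertex in $\Omega$, then the $P_2$--$P_1$ Taylor--Hood element satisfies Assumption \ref{a:local}, with $n_0$ depending only on $d$ and $\sigma$.
\end{lemma}

\begin{pf}
Let $[y,z]$ be an edge, of length $h$, with an endpoint in $\Omega$. The field $w_{yz}=(z-y)\zeta_y\zeta_z/\int_\Omega\zeta_y\zeta_z$ lies in $V$, and $|w_{yz}|_{H^1}\le Ch^{-d/2}$. For $q\in Q$ we have $\nabla q\cdot(z-y)=q(z)-q(y)$ on its support. Hence $\int_\Omega q\,\dv w_{yz}=q(y)-q(z)$.

Each vertex $y$ of $\omega_a$ is joined to $a$ by at most two such edges, through an interior vertex of an element containing $y$ and $a$. Let $w_y$ be the sum of the fields along this path, and put $w=\sum_y(\int r\zeta_y)\,w_y$. Since $\int r=0$,
\[
\int_\Omega q\,\dv w=\sum_y\big(q(y)-q(a)\big)\int r\zeta_y=\int rq .
\]
The bound on $w$ follows from $|\int r\zeta_y|\le Ch^{d/2}\|r\|_{L^2}$.
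\end{pf}

\section{A tree of dyadic cubes}
\label{s:tree}

Let $\cD_l$, $l\in\mathbb Z$, be the set of dyadic cubes $2^{-l}(z+[0,1)^d)$, $z\in\mathbb Z^d$. A dyadic cube $I$ has side $\ell(I)$, center $x_I$, and dyadic parent $I^+$. We write $tI$ for the closed cube with center $x_I$ and side $t\ell(I)$.

The local mesh size is described by the continuous piecewise linear function $\eta$ with $\eta(a)=\max_{T\ni a}h_T$. On each element, $h_T\le\eta\le Ch_T$. Therefore $\int_\Omega\eta^{-d}\le N$, and there is a constant $L$, depending only on $d$ and $\sigma$, such that
\begin{equation}\label{lip}
|\eta(x)-\eta(y)|\le L|x-y|_\infty\quad\mbox{whenever } [x,y]\subset\overline\Omega .
\end{equation}
For $\theta>0$, let $\cC_\theta$ be the set of dyadic cubes $K$ with $\overline K\subset\Omega$ and $\eta(x_K)\le\theta\ell(K)$.

\begin{lemma}\label{l:count}
The set $\cC_\theta$ has at most $2(\theta+L)^dN$ members.
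\end{lemma}

\begin{pf}
If $x\in K\in\cC_\theta$, then $\ell(K)\ge\eta(x)/(\theta+L)$ by \eqref{lip}. Only one dyadic cube of each size contains $x$. Summing a geometric series gives
\[
\#\cC_\theta=\int_\Omega\ \sum_{K\in\cC_\theta,\ K\ni x}\ell(K)^{-d}\,dx\le2(\theta+L)^d\int_\Omega\eta^{-d},
\]
and the last integral is at most $N$.
\end{pf}

The {\em Whitney cubes} are the maximal dyadic cubes $W$ with $5W\subset\Omega$. They partition $\Omega$, and
\begin{equation}\label{whit}
\ell(W)/2\le\dist(x,\partial\Omega)\le C\ell(W),\qquad x\in4W .
\end{equation}
In particular, the cubes $4W$ have bounded overlap. Two Whitney cubes are {\em neighbors} if their closures meet. Their sides then differ by at most a factor two. Indeed, $\ell(W')\le\ell(W)/4$ would give $5(W')^+\subset5W$, against the maximality of $W'$.

Let $W_0$ be the Whitney cube containing $x_0$. A {\em chain from $W$} is a sequence $W=U_0,U_1,\dots,U_n=W_0$ of successive neighbors. Its {\em cost} is $\sum_j\ell(U_j)^{-1}$. The next lemma shows that a shortest path computation recovers the John property.

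\begin{lemma}\label{l:chain}
From every Whitney cube there is a chain of least cost. Every chain of least cost satisfies
\[
\sum_{i=0}^j\ell(U_i)\le C\ell(U_j),\qquad 0\le j\le n .
\]
\end{lemma}

\begin{pf}
Let $\gamma$ be a curve from $x_W$ satisfying \eqref{john}, and let $U$ be the Whitney cube containing $\gamma(t)$. By \eqref{john} and \eqref{whit},
\[
t\le C\ell(U),\qquad \ell(W)/2\le t+\dist(\gamma(t),\partial\Omega)\le C\ell(U).
\]
Thus $|x_U-x_W|\le C\ell(U)$. So $\gamma$ meets at most $C$ Whitney cubes of each size, and none with side below $c\ell(W)$. These finitely many cubes cover the connected set $\gamma$. They therefore contain a chain from $W$, and its cost is at most $C/\ell(W)$. Only finitely many chains have cost below a given number, so the least cost is attained.

In a chain of least cost, each tail $U_i,\dots,U_n$ also has least cost. Hence
\[
\sum_{j\ge i}\ell(U_j)^{-1}\le C\ell(U_i)^{-1}.
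\]
This gives $\ell(U_i)\le C\ell(U_j)$ for $i\le j$. Taking $U_i$ as the first cube of a given size, it also shows that each size occurs at most $C$ times. The claim follows by summing over the dyadic sizes up to $C\ell(U_j)$.
\end{pf}

For a Whitney cube $W\ne W_0$, let $\pi(W)$ be the second member of some chain of least cost from $W$. Then $W,\pi(W),\pi^2(W),\dots,W_0$ is itself a chain of least cost. For a dyadic cube $I$ strictly contained in a Whitney cube, let $\pi(I)=I^+$.

In each element $T$ we mark one dyadic cube $J_T$, namely the largest one which contains the incenter of $T$ and has $5J_T$ in the interior of $T$. Then $\ell(J_T)\ge ch_T$, and $J_T$ lies in a Whitney cube $W_T$. The tree $\cG$ consists of all the cubes $\pi^j(J_T)$, $j\ge0$. Its root is $W_0$ and its parent map is $\pi$. Every $I\in\cG$ satisfies $5I\subset\Omega$.

\begin{lemma}\label{l:tree}
If $I=\pi^j(J_T)$, then $J_T$ lies in the ball of radius $C\ell(I)$ about $x_I$. There is a constant $\theta_1\le C$, independent of the choice of $\pi$, such that $\cG\subset\cC_{\theta_1}$. In particular, $\#\cG\le CN$.
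\end{lemma}

\begin{pf}
Along $J_T,\pi(J_T),\dots,I$, the sides double until $W_T$ is reached, and from there on a chain of least cost is followed. By Lemma \ref{l:chain}, the sum of these sides is at most $C\ell(I)$. The closures of successive cubes meet and lie in $\Omega$. So a polygonal line in $\Omega$, of length at most $C\ell(I)$, joins $x_{J_T}$ to $x_I$. This proves the first claim. By \eqref{lip},
\[
\eta(x_I)\le\eta(x_{J_T})+C\ell(I)\le C\ell(J_T)+C\ell(I)\le C\ell(I).
\]
The bound on $\#\cG$ now follows from Lemma \ref{l:count}.
\end{pf}

\section{A right inverse of the discrete divergence}
\label{s:R}

For an interval $I$, let $\varphi_I(t)=\ell(I)^{-1}\max\{0,\,1-|t-x_I|/\ell(I)\}$. For a cube $I=I_1\times\dots\times I_d$, let $\phi_I(x)=\prod_j\varphi_{I_j}(x_j)$. This function is supported in $2I$, is symmetric about $x_I$, and has integral one. For two cubes $I$ and $K$, we define a vector field $\psi_{I,K}$ with components
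\begin{equation}\label{psi}
\psi^i_{I,K}(x)=\prod_{j<i}\varphi_{I_j}(x_j)\ \int_{-\infty}^{x_i}(\varphi_{I_i}-\varphi_{K_i})\,dt\ \prod_{j>i}\varphi_{K_j}(x_j).
\end{equation}
The sum of the derivatives $\partial_i\psi^i_{I,K}$ telescopes, so that
\begin{equation}\label{divpsi}
\dv\psi_{I,K}=\phi_I-\phi_K .
\end{equation}

We use these fields only for dyadic cubes whose closures meet and whose sides differ by at most a factor two. Then $\psi_{I,K}$ is Lipschitz continuous, and
\begin{equation}\label{psibound}
|\psi_{I,K}|\le C\ell(I)^{1-d},\qquad|\nabla\psi_{I,K}|\le C\ell(I)^{-d}.
\end{equation}
It is a polynomial of degree at most two in each variable on every dyadic cube of side $\min\{\ell(I),\ell(K)\}/2$. It is supported in the smallest box containing $2I$ and $2K$. This box lies in $4U$, where $U$ is the larger of the two cubes, and it equals $2K$ if $K=I^+$.

Given $g\in Y$, we define $Rg\in V$ in four steps.

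\medskip
{\it Step 1.} For each $i$, fix an element in the support of $q_i$. Let $q_i^*$ be the polynomial of the pressure degree on that element, extended by zero, with $\int q_i^*q_j=\delta_{ij}$ for all $j$. Put $f=\sum_ig_iq_i^*$. By scaling, $\|q_i^*\|_{L^2}^2\le C/Z_{ii}$. Hence
\begin{equation}\label{f}
\int_\Omega fq_i=g_i,\qquad\int_\Omega f=0,\qquad\|f\|_{L^2}\le C\|g\|_{Z^{-1}}.
\end{equation}

{\it Step 2.} Let $m_T=\int_Tf$. For $I\in\cG$, let $s_I$ be the sum of $m_T$ over all $T$ such that $I=\pi^j(J_T)$ for some $j\ge0$. Define
\begin{equation}\label{F}
F=\sum_{I\in\cG\setminus\{W_0\}}s_I\,\psi_{I,\pi(I)}\ \in H^1_0(\Omega)^d .
\end{equation}
Compute the average $\overline F_T$ of $F$ over each element $T$.

{\it Step 3.} Let $v_1\in V$ be the piecewise linear field whose value at each interior vertex $a$ is $\overline F_T$, for one fixed element $T\ni a$.

{\it Step 4.} For each vertex $a$, including those on $\partial\Omega$, define $r_a$ on the elements $T\subset\omega_a$ by
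\begin{equation}\label{ra}
r_a=\zeta_a(f-\dv v_1)+\nabla\zeta_a\cdot(\overline F_T-v_1)+\frac1{|T|}\Big(m_T\zeta_a(x_{J_T})-\int_T\zeta_af\Big),
\end{equation}
and by zero elsewhere. Let $w_a\in V$ be the field of least $H^1$-seminorm which is supported in $\omega_a^*$ and satisfies the equations in \eqref{local} with $r=r_a$. Set
\[
Rg=v_1+\sum_aw_a .
\]

\begin{lemma}\label{l:exact}
The map $R:Y\to V$ is well defined and linear, and $BRg=g$.
\end{lemma}

\begin{pf}
We sum \eqref{divpsi} along the path from each $J_T$ to the root. Since $\sum_Tm_T=0$,
\[
\dv F=\sum_Tm_T(\phi_{J_T}-\phi_{W_0})=\sum_Tm_T\phi_{J_T}.
\]
The function $\phi_{J_T}$ is supported in $T$, where $\zeta_a$ is affine. Its symmetry gives $\int_T\zeta_a\dv F=m_T\zeta_a(x_{J_T})$. Also $\int_T\nabla\zeta_a\cdot\overline F_T=\int_T\nabla\zeta_a\cdot F$. Integrating \eqref{ra}, we obtain
\[
\int_\Omega r_a=\int_\Omega\dv\big(\zeta_a(F-v_1)\big)=0,
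\]
because $F-v_1$ vanishes on $\partial\Omega$. By Assumption \ref{a:local}, $w_a$ exists. As a least norm solution, it depends linearly on $r_a$.

Since $\sum_a\zeta_a=1$, the second and third terms in \eqref{ra} sum to zero over $a$. Hence $\sum_ar_a=f-\dv v_1$, and $(BRg)_i=\int_\Omega fq_i=g_i$.
\end{pf}

To regard $R$ as a matrix, we extend it to $\R^{n_Q}$ by $R\one=0$.

We now turn to the implementation. Arithmetic operations on real numbers, comparisons, and rounding to an integer or to a power of two are counted at unit cost. The input consists of the mesh, the point $x_0$, and bounds for $\sigma$ and $C_J$.

\begin{lemma}\label{l:cost}
After a setup with $CN\log N$ operations and $CN$ storage, each product with $R$ or $R^T$ takes at most $CN$ operations.
\end{lemma}

\begin{pf}
We fix a constant $\theta\ge8\theta_1+16L$, to be enlarged once below, and write $\cC=\cC_\theta$. By Lemma \ref{l:count}, $\#\cC\le CN$. A dyadic cube $K$ is called {\em small} if $\overline K\subset\Omega$ and
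\begin{equation}\label{small}
\theta\ell(K)<\eta(x_K)\le3\theta\ell(K).
\end{equation}

{\it Small cubes.} An element $T$ contains the centers of at most $C$ cubes satisfying \eqref{small}. Their sides are at most $C'h_T/\theta$, with $C'$ depending only on $d$ and $\sigma$. The function $\sum_{a\in T}\zeta_a$ equals one on $T$, has gradient at most $C'/h_T$, and vanishes on the elements which do not touch $T$. We take $\theta$ so large that it stays positive on every segment in $\overline K\cap\overline\Omega$ which starts at $x_K\in T$. Such a segment meets only elements touching $T$. So $\overline K\subset\Omega$ holds exactly when $\overline K$ meets no face of these elements which lies on $\partial\Omega$, and in that case $\overline K$ meets no other element. All small cubes, and the elements they meet, are thus found in $O(N)$ operations.

{\it Terminal cubes.} By \eqref{lip}, if $K\in\cC$ and the closure of $K^+$ lies in $\Omega$, then $K^+\in\cC$. We call a cube {\em terminal} if its dyadic parent is in $\cC$ and it is not. No member of $\cC$ is contained in a terminal cube, so the terminal cubes are disjoint. Each member of $\cC$ is a union of terminal cubes, since $\cC$ is finite. By \eqref{lip}, every terminal cube is small.

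{\it Products.} Steps 1, 3, and 4 consist of $O(N)$ local operations of bounded size. The sums $s_I$ are found by one sweep towards the root of $\cG$. It remains to compute the averages $\overline F_T$.

The box supporting $\psi_{I,\pi(I)}$ is tiled by at most $C$ dyadic cubes $K$ of side $\ell(I)/4$, on each of which the field is a polynomial. This box lies in $4U$, where $U\in\cG$ and $\ell(U)\le8\ell(K)$. Hence $\eta(x_K)\le(\theta_1+2L)\ell(U)\le\theta\ell(K)$, and $K\in\cC$. In $O(N)$ operations we can therefore write
\[
F=\sum_{K\in\cC}F_K1_K ,
\]
where $1_K$ is the indicator function and $F_K$ is a polynomial field of degree at most two in each variable. We then sweep through $\cC$ from large to small cubes, adding the polynomial of each cube to those of its $2^d$ children. This gives $F$ exactly on every terminal cube. Finally, $\int_TF$ is the sum of the integrals over $T\cap K$ with $K$ terminal. There are $O(N)$ such intersections. Each is a convex polytope with a bounded number of faces, whose polynomial moments are computed in the setup.

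A product with $R$ is thus a fixed sequence of $O(N)$ additions and multiplications by stored numbers. The transposed operations, in reverse order, give the product with $R^T$.

{\it Setup.} Cubes are kept in a balanced search tree, ordered by size and position, so that one lookup costs $O(\log N)$. A cube $K$ is in $\cC$ exactly when each of its children is small or in $\cC$, and $\eta(x_K)\le\theta\ell(K)$. We build $\cC$ by this rule in order of increasing size. The values of $\eta$ at the corners of small cubes are computed locally and passed upwards; the center and the corners of a cube are corners of its children.

Let $W\in\cC_{\theta_1}$, and let $U$ be $W$ or $W^+$. By \eqref{lip} and the choice of $\theta$, we have $5U\subset\Omega$ exactly when the $5^d$ dyadic cubes of side $\ell(U)$ in $5U$ all belong to $\cC$. So the Whitney cubes in $\cC_{\theta_1}$, and their neighbor relations, are found with $O(N)$ lookups. We run Dijkstra's algorithm from $W_0$ on this graph of bounded degree. By Lemma \ref{l:tree}, the graph contains a chain of least cost from each $W_T$. The computed chains from the cubes $W_T$ therefore have least cost among all chains, and they define $\pi$. The tree $\cG$ is collected by following $\pi$ from each $J_T$ until the root or a cube visited before is reached.
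\end{pf}

\section{Preliminary results}
\label{s:prelim}

A direct use of \eqref{psibound} bounds the terms of each size in \eqref{F} by $C\|f\|_{L^2}$. Adding these bounds would lose a factor depending on the number of levels. The following identity removes that factor.

\begin{lemma}\label{l:cancel}
For each $l$, we have $\sum_{J\in\cD_l}\psi_{J,J^+}=0$ on $\R^d$.
\end{lemma}

\begin{pf}
The sum is locally finite. By \eqref{psi}, its $i$th component is a product of one-dimensional sums. One of the factors is $G(x_i)$, where
\[
G(t)=\sum_J\int_{-\infty}^t(\varphi_J-\varphi_{J^+})
\]
and $J$ runs through the dyadic intervals of length $2^{-l}$. We have $\sum_J\varphi_J=2^l$, and each parent occurs twice. Hence $G'=2^l-2\cdot2^{l-1}=0$. The reflection $t\mapsto-t$ permutes the functions $\varphi_J-\varphi_{J^+}$, and each of them has zero integral. Therefore $G$ is odd, and so $G=0$.
\end{pf}

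For $\rho\in L^2(\R^d)$, we define
\[
S_l\rho=\sum_{J\in\cD_l}\Big(\int_J\rho\Big)\psi_{J,J^+}.
\]

\begin{lemma}\label{l:multi}
For all integers $l_0\le l_1$ and all $\rho\in L^2(\R^d)$,
\[
\Big|\sum_{l=l_0}^{l_1}S_l\rho\Big|_{H^1(\R^d)}\le C\|\rho\|_{L^2}.
\]
\end{lemma}

\begin{pf}
Put $a_l=2^l\|S_l\rho\|_{L^2}$. We first show that
\begin{equation}\label{al}
\sum_la_l^2\le C\|\rho\|_{L^2}^2 .
\end{equation}
If $J\in\cD_l$ and $\psi_{J,J^+}(x)\ne0$, then $x\in2J^+$. So $J$ lies in the cube $X_l(x)=\{y:|y-x|_\infty\le3\cdot2^{-l}\}$. By \eqref{psibound} and the Cauchy--Schwarz inequality,
\begin{equation}\label{point}
|S_l\rho(x)|^2\le C2^{l(d-2)}\int_{X_l(x)}\rho^2 .
\end{equation}
By Lemma \ref{l:cancel}, $S_l\rho(x)=0$ if $\rho$ is constant on $X_l(x)$.

Let $E_j$ denote averaging over the cubes of $\cD_j$. We use the orthogonal Haar expansion $\rho=\sum_{j\in\mathbb Z}\rho_j$, where $\rho_j=E_j\rho-E_{j-1}\rho$. For $j>l$, the function $\rho_j$ has zero integral on each cube of $\cD_l$, and $S_l\rho_j=0$.

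Now let $j\le l$. Since $\rho_j$ is constant on each cube of $\cD_j$, the value $S_l\rho_j(x)$ vanishes unless $X_l(x)$ meets the boundary of such a cube. In that case all of $X_l(x)$ lies within distance $6\cdot2^{-l}$, in the maximum norm, of these boundaries. The points with this property fill at most the fraction $C2^{j-l}$ of each cube of $\cD_j$. Integrating \eqref{point} over these $x$ gives
\[
\|S_l\rho_j\|_{L^2}^2\le C4^{-l}\,2^{j-l}\|\rho_j\|_{L^2}^2 .
\]
Hence $a_l\le C\sum_{j\le l}2^{-(l-j)/2}\|\rho_j\|_{L^2}$, and \eqref{al} follows from Young's inequality for sequences.

The rest is the usual strengthened Cauchy--Schwarz argument, cf.\ \cite{Xu92}. The field $u_l=S_l\rho$ is continuous, and is a polynomial of bounded degree on each cube of $\cD_{l+1}$. Let $j\le l$ and $K\in\cD_{j+1}$. Integration by parts and inverse inequalities give
\begin{align*}
\Big|\int_K\nabla u_j:\nabla u_l\Big|
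&\le\|\Delta u_j\|_{L^2(K)}\|u_l\|_{L^2(K)}+\|\partial_nu_j\|_{L^2(\partial K)}\|u_l\|_{L^2(\partial K)}\\
&\le C\big(2^{2j}+2^{3j/2}2^{l/2}\big)\|u_j\|_{L^2(K)}\|u_l\|_{L^2(K)} .
\end{align*}
Summing over $K$, we get $|\int\nabla u_j:\nabla u_l|\le C2^{-(l-j)/2}a_ja_l$. Therefore $|\sum_lu_l|_{H^1}^2\le C\sum_la_l^2$, and \eqref{al} completes the proof.
\end{pf}

\begin{lemma}\label{l:F}
The field $F$ in \eqref{F} satisfies $|F|_{H^1}\le C\|f\|_{L^2}$.
\end{lemma}

\begin{pf}
Let $\rho=\sum_Tm_T|J_T|^{-1}1_{J_T}$. The marked cubes are disjoint and $|J_T|\ge c|T|$, so $\|\rho\|_{L^2}\le C\|f\|_{L^2}$. We write $F=F'+F''$, where $F'$ collects the terms of \eqref{F} in which $I$ is a Whitney cube.

Let $\rho^*$ be the Hardy--Littlewood maximal function of $\rho$. For a Whitney cube $W\in\cG$, Lemma \ref{l:tree} gives
\[
|s_W|\le\int_{|y-x_W|\le C\ell(W)}|\rho(y)|\,dy\le C|W|\,\rho^*(x),\qquad x\in W .
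\]
The support of $\psi_{W,\pi(W)}$ lies in $4U$, where $U$ is $W$ or a neighbor of $W$. These supports therefore have bounded overlap. By \eqref{psibound} and the $L^2$ bound for the maximal function,
\[
|F'|_{H^1}^2\le C\sum_W\frac{s_W^2}{|W|}\le C\sum_W\int_W(\rho^*)^2\le C\|\rho\|_{L^2}^2 .
\]

To estimate $F''$, choose $l_1$ such that $2^{-l_1}<\ell(J_T)$ for all $T$. For a dyadic cube $K$, define
\[
H_K=\sum_{J\subsetneq K,\ \ell(J)\ge2^{-l_1}}\Big(\int_J\rho\Big)\psi_{J,J^+},
\]
where the sum is over dyadic cubes. This field is supported in $2K$. It is the sum of $S_l(\rho1_K)$ over the levels with $2^{-l_1}\le2^{-l}<\ell(K)$. By Lemma \ref{l:multi},
\[
|H_K|_{H^1}\le C\|\rho\|_{L^2(K)} .
\]
Let $J$ be strictly contained in a Whitney cube. If $J$ contains a marked cube, then $J\in\cG$ and $\int_J\rho=s_J$. Otherwise $J\notin\cG$, and either $J$ is strictly contained in exactly one marked cube, or $\int_J\rho=0$. Consequently,
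\[
F''=\sum_WH_W-\sum_TH_{J_T},
\]
where $W$ runs through the Whitney cubes containing a marked cube. The cubes $2W$ have bounded overlap, and the cubes $2J_T$ are disjoint. Hence $|F''|_{H^1}^2\le C\|\rho\|_{L^2}^2$.
\end{pf}

\section{Projection operator and preconditioners}
\label{s:prec}

By Lemma \ref{l:exact}, the operator
\[
P=I-RB
\]
satisfies $BP=0$ and is a projection of $V$ onto $V_0=\ker B$.

Let $\Ahat$ be any symmetric positive definite preconditioner for $A$, scaled so that
\begin{equation}\label{Ahat}
\alpha_0\Ahat\le A\le\alpha_1\Ahat,\qquad 0<\alpha_0\le1\le\alpha_1 .
\end{equation}
When $V$ is a product of $d$ scalar spaces, \eqref{Abound} allows $\Ahat$ to consist of $d$ copies of a preconditioner for the scalar Laplacian. We also define
\[
D=(Z^{-1}+\Lambda_0)^{-1},\qquad D_0=D-\frac{D\one\one^TD}{\one^TD\one},
\]
where $D$ is diagonal. The preconditioner for \eqref{elast} is
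\begin{equation}\label{M}
M^{-1}=P\Ahat^{-1}P^T+RD_0R^T .
\end{equation}
Its product with a residual $r$ is computed by
\[
p=R^Tr,\qquad w=\Ahat^{-1}(r-B^Tp),\qquad M^{-1}r=w+R(D_0p-Bw).
\]
Only $D_0$ depends on $\Lambda$. For the Stokes system, the term with $D_0$ is dropped, and we use
\begin{equation}\label{M0}
M_0^{-1}=P\Ahat^{-1}P^T .
\end{equation}
This matrix is symmetric positive semi-definite, with range $V_0$. We denote its inverse on $V_0$ by $M_0$.

\begin{lemma}\label{l:M}
The matrix $M^{-1}$ is symmetric positive definite, and
\[
\langle Mv,v\rangle=\min_{w\in V,\ Pw=Pv}\|w\|_{\Ahat}^2+\|Bv\|_{D^{-1}}^2,\qquad v\in V .
\]
For $v\in V_0$, we have $\langle M_0v,v\rangle=\langle Mv,v\rangle$.
\end{lemma}

\begin{pf}
We use the identity behind the fictitious space lemma \cite{Nep,Xu96}. If $E$ maps a finite-dimensional Hilbert space $X$ onto a Euclidean space, then $EE^*$ is positive definite, and
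\[
\langle(EE^*)^{-1}v,v\rangle=\min\{\|x\|_X^2:\ Ex=v\}.
\]
Take $X=V\times Y$, with squared norm $\|w\|_{\Ahat}^2+\|y\|_{D^{-1}}^2$, and $E(w,y)=Pw+Ry$. Applying $B$ shows that $E(w,y)=v$ holds exactly when $y=Bv$ and $Pw=Pv$. In particular, $E$ is onto. For every $p$, we have $D_0p\in Y$, and $\langle D^{-1}D_0p,y\rangle=\langle p,y\rangle$ for all $y\in Y$. Hence $E^*r=(\Ahat^{-1}P^Tr,\,D_0R^Tr)$ and $EE^*=M^{-1}$. The claim for $M_0$ follows from the same identity with $X=V$ and $E=P:V\to V_0$.
\end{pf}

\section{Stability and condition number bounds}
\label{s:bounds}

The hypotheses of Section \ref{s:fem}, including Assumption \ref{a:local}, are in force in all the theorems. We first collect the properties of the right inverse.

\begin{theorem}\label{t:R}
For all $g\in Y$,
\[
BRg=g,\qquad|Rg|_{H^1}\le C\|g\|_{Z^{-1}} .
\]
After a setup with $CN\log N$ operations, each product with $R$ or $R^T$ takes at most $CN$ operations.
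\end{theorem}

\begin{pf}
By Lemmas \ref{l:exact} and \ref{l:cost}, only the norm bound remains. We argue as for Cl\'ement interpolation. By the Poincar\'e and trace inequalities on a simplex, $\overline F_T$ differs from the average of $F$ over any face of $T$ by at most $Ch_T^{1-d/2}|F|_{H^1(T)}$. The elements of $\omega_a$ are connected through faces. If $a\in\partial\Omega$, one of them has a face on $\partial\Omega$, where $F=0$. For every vertex $a$ of $T$, it follows that
\[
|v_1(a)-\overline F_T|\le Ch_T^{1-d/2}|F|_{H^1(\omega_a)} .
\]
Since $v_1-\overline F_T$ is affine on $T$, this gives
\[
|v_1|_{H^1}^2+\sum_Th_T^{-2}\|\overline F_T-v_1\|_{L^2(T)}^2\le C|F|_{H^1}^2 .
\]
The last term in \eqref{ra} has $L^2(T)$-norm at most $2\|f\|_{L^2(T)}$. Therefore
\[
\sum_a\|r_a\|_{L^2}^2\le C\big(\|f\|_{L^2}^2+|F|_{H^1}^2\big).
\]
The sets $\omega_a^*$ have bounded overlap. By \eqref{local}, Lemma \ref{l:F}, and \eqref{f},
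\[
|Rg|_{H^1}^2\le2|v_1|_{H^1}^2+C\sum_a\|r_a\|_{L^2}^2\le C\|f\|_{L^2}^2\le C\|g\|_{Z^{-1}}^2 ,
\]
as claimed.
\end{pf}

Together with \eqref{Bbound} and \eqref{Abound}, Theorem \ref{t:R} gives
\begin{equation}\label{Pbound}
\|RBv\|_A\le C\|Bv\|_{Z^{-1}},\qquad\|Pv\|_A\le C\|v\|_A,\qquad v\in V .
\end{equation}

\begin{theorem}\label{t:M}
For every $\Lambda$ satisfying \eqref{Lambda} and all $v\in V$,
\[
c\,\alpha_0\langle Mv,v\rangle\le\langle A_\Lambda v,v\rangle\le C\alpha_1\langle Mv,v\rangle .
\]
Hence $\kappa(M^{-1}A_\Lambda)\le C\alpha_1/\alpha_0$, with $C$ independent of $N$, of the grading of the mesh, and of $\Lambda_0$. A product with $M^{-1}$ takes one product with $\Ahat^{-1}$ and at most $CN$ further operations.
\end{theorem}

\begin{pf}
{\it Lower bound:} We take $w=v$ in Lemma \ref{l:M}. By \eqref{Ahat}, \eqref{Bbound}, \eqref{Abound}, and \eqref{Lambda},
\[
\langle Mv,v\rangle\le\alpha_0^{-1}\|v\|_A^2+\|Bv\|_{Z^{-1}}^2+\|Bv\|_{\Lambda_0}^2\le C\alpha_0^{-1}\langle A_\Lambda v,v\rangle .
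\]

{\it Upper bound:} Let $w$ be the minimizer in Lemma \ref{l:M}. Then $v=Pw+RBv$. By \eqref{Pbound}, \eqref{Lambda}, and \eqref{Ahat},
\[
\langle A_\Lambda v,v\rangle\le C\big(\|w\|_A^2+\|Bv\|_{Z^{-1}}^2+\|Bv\|_{\Lambda_0}^2\big)\le C\alpha_1\langle Mv,v\rangle .
\]
The operation count follows from Theorem \ref{t:R} and the formulas after \eqref{M}.
\end{pf}

For the Stokes system we use the projected conjugate gradient method, cf.\ \cite{GHN}. This is the usual preconditioned conjugate gradient recursion with matrix $A$, right-hand side $b$, and preconditioner \eqref{M0}, started from $u_0=Rg$.

\begin{theorem}\label{t:stokes}
Let $(u,p)$ solve \eqref{stokes}, let $u_n$ be the iterates of this method, and put $p_n=R^T(b-Au_n)$. Then $Bu_n=g$ for every $n$. Moreover, for some $\kappa\le C\alpha_1/\alpha_0$,
\[
\|u-u_n\|_A\le2\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^n\|u-u_0\|_A,\qquad
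\min_{t\in\R}\|p-p_n-t\one\|_Z\le C\|u-u_n\|_A .
\]
Each step takes one product with $A$, one with $\Ahat^{-1}$, and at most $CN$ further operations.
\end{theorem}

\begin{pf}
All search directions lie in $V_0$, the range of $M_0^{-1}$. So $Bu_n=Bu_0=g$. Let $\Pi_0$ be the Euclidean projection onto $V_0$. The vector $e=u-u_0\in V_0$ solves the positive definite system
\[
\Pi_0Ae=\Pi_0(b-Au_0)
\]
on $V_0$. Since $M_0^{-1}=M_0^{-1}\Pi_0=\Pi_0M_0^{-1}$, the vectors $u_n-u_0$ are the conjugate gradient iterates for this system with preconditioner $M_0$. By Lemma \ref{l:M} and Theorem \ref{t:M},
\[
c\,\alpha_0\langle M_0v,v\rangle\le\langle Av,v\rangle\le C\alpha_1\langle M_0v,v\rangle,\qquad v\in V_0 .
\]
The standard error bound for conjugate gradients gives the first estimate.

For $y\in Y$, we use $b-Au_n=B^Tp+A(u-u_n)$ and $BRy=y$ to obtain
\[
\langle p_n-p,y\rangle=\langle A(u-u_n),Ry\rangle\le C\|u-u_n\|_A\|y\|_{Z^{-1}} .
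\]
The second estimate follows by taking $y=Z(p_n-p+t\one)$, with $t$ chosen so that $y\in Y$.
\end{pf}

\begin{remark}
{\rm
Preconditioners for the Laplacian with bounded $\alpha_1/\alpha_0$ and linear cost are known, e.g., on unstructured quasi-uniform meshes \cite{Xu96} and on graded bisection meshes \cite{CNX}. With any of them, \eqref{M} and \eqref{M0} have uniformly bounded condition numbers and linear cost. For general shape regular meshes, a nearly optimal choice is given in \cite{GWX}. Our constants depend on the John constant, the polynomial degree, and, through $C_A$, the contrast of the shear modulus $\mu$. No robustness in these quantities is claimed.
}
\end{remark}

\begin{remark}
{\rm
Suppose that tractions are given on a part of $\partial\Omega$. The velocity space is then a larger space $V'\supset V$, on which we assume \eqref{Abound}. Fix $z\in V'$ with $\int_\Omega\dv z=|\Omega|^{1/2}$. For $g\in\R^{n_Q}$, let $\tau=|\Omega|^{-1/2}\one^Tg$. Then $|\tau|\le C\|g\|_{Z^{-1}}$ and $g-\tau Bz\in Y$. So $R'g=\tau z+R(g-\tau Bz)$ is a bounded right inverse of $B$ on all of $\R^{n_Q}$. The proofs of Theorems \ref{t:M} and \ref{t:stokes} apply with $R'$, $\R^{n_Q}$, and $D$ in place of $R$, $Y$, and $D_0$. The constants then also depend on $|z|_{H^1}$.
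}
\end{remark}

\end{document}
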